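\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}
\numberwithin{equation}{section}

\newcommand{\G}{\mathrm{G}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Alg}{\mathrm{Alg}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\C}{\mathbb{C}}

\begin{document}

\title[Multiplicities upon restriction from $\GL(n)$ to $\GL(n-1)$]
{A short proof of Qadri's multiplicity theorems \\ for restriction from $\GL(n)$ to $\GL(n-1)$}
\author{Claude}
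\date{Autonomous unpublished manuscript}

\begin{abstract}
Over a non-archimedean local field $F$, consider a representation $\Pi$ of $\GL_n(F)$ parabolically induced from a cuspidal one, and an irreducible generic representation $\pi$ of $\GL_{n-1}(F)$. M.~S.~Qadri proved that if $(\Pi,\pi)$ is a ``good pair'', then $\Hom_{\GL_{n-1}(F)}(\Pi,\pi)$ is a line and the higher $\Ext$ groups vanish. We give a short proof, which factors $\Pi$ into two blocks and then applies one lemma on each side. The argument also covers pairs that are not good.

We then obtain the exceptional multiplicity $n$ of the Steinberg representation, together with all the intermediate multiplicities, from a single count.
\end{abstract}

\maketitle

\section{Introduction}

Fix a non-archimedean local field $F$. Write $\G_n=\GL_n(F)$ and $\nu=|\det|_F$, and embed $\G_{n-1}$ in $\G_n$ by $g\mapsto \mathrm{diag}(g,1)$. We are concerned with the spaces $\Ext^i_{\G_{n-1}}(\Pi,\pi)$, for smooth representations $\Pi$ of $\G_n$ and $\pi$ of $\G_{n-1}$.

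When both representations are irreducible, the $\Hom$ space has dimension at most one, by Aizenbud--Gourevitch--Rallis--Schiffmann \cite{agrs10}. When they are also generic, it is a line, and K.~Y.~Chan and G.~Savin \cite{cs21} proved D.~Prasad's conjecture \cite{pr18} that the higher $\Ext$ groups vanish. Chan \cite{ch23} reached the same conclusion when $\Pi$ and $\pi^\vee$ are standard modules.

For a principal series whose factors are in arbitrary order, multiplicity one can fail. C.~G.~Venketasubramanian \cite{vs13} determined when it does for trivial $\pi$. For generic $\pi$, M.~S.~Qadri \cite{qa23} introduced \emph{good pairs}. These are the pairs in which the segments of $\pi$ lie on different cuspidal lines and the factors of $\Pi$ contain no increasing subsequence of a certain kind (Definition \ref{good}). The purpose of this note is to give a simpler proof of his main theorem.

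\begin{theorem}[{\cite[Theorem 1.1]{qa23}}]\label{main}
Suppose that $n\geq 2$, that the representation $\Pi$ of $\G_n$ is a product of cuspidal representations, and that $\pi$ is an irreducible generic representation of $\G_{n-1}$ for which $(\Pi,\pi)$ is a good pair. Then
\begin{equation}\label{one}
\Hom_{\G_{n-1}}(\Pi,\pi)\cong\C, \qquad \Ext^i_{\G_{n-1}}(\Pi,\pi)=0 \quad (i\geq 1).
\end{equation}
\end{theorem}

Write $\pi=Q(\Delta_1)\times\dots\times Q(\Delta_r)$, and let $a(\Delta)$ and $b(\Delta)$ be the first and last elements of a segment $\Delta$ (see Section \ref{prelim} for the notation). Put
\[
L(\pi)=\{\nu^{-1/2}a(\Delta_u):1\leq u\leq r\},\qquad
R(\pi)=\{\nu^{1/2}b(\Delta_u):1\leq u\leq r\}.
\]
Our starting point is that every good pair satisfies the hypothesis of the next theorem (Lemma \ref{factor}), and that this more general theorem is easier to prove.

\begin{theorem}\label{blocks}
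Suppose that $n\geq 2$ and that $\pi$ is any irreducible generic representation of $\G_{n-1}$. Let $\Pi=A\times B$ be a representation of $\G_n$, where $A$ and $B$ are possibly empty products of cuspidal representations. If no factor of $A$ lies in $L(\pi)$ and no factor of $B$ lies in $R(\pi)$, then \eqref{one} holds.
\end{theorem}

\begin{remark}
The proof in \cite{qa23} is an induction which replaces the factors of $\Pi$ one at a time. Each step needs a new rearrangement of the factors, found by a case analysis, and uses Chan's filtration by Fourier--Jacobi and Rankin--Selberg models. The base case is a separate argument, which uses second adjointness for derivatives and the projectivity of the Gelfand--Graev representation.

Here the factors are rearranged once, and the whole block $A$ is replaced at once. The lemma that permits this (Lemma \ref{replace}), applied from the other side, also finishes the proof. The induction, the case analysis, the two models, and the two results just named for the base case are not needed.
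\end{remark}

\begin{remark}
Two ideas that we use come from Chan and Savin \cite[Section 4]{cs21}. One is to exchange a factor of a product through a common submodule for the mirabolic subgroup, and the other is to work from both the left and the right. They were developed in \cite{ch22,ch23} and are central to \cite{qa23}; compare also the reductions in \cite{mw12}. Lemma \ref{replace} extends \cite[Lemma 5.1]{qa23} from one factor to a block. The filtration in its proof is a weak form of Chan's \cite{ch22}, which we derive directly from \cite{bz77}. What we add is the factorization $\Pi\cong A\times B$ and its use to remove the induction.
\end{remark}

For essentially square integrable $\pi$ there is only one exception to \eqref{one}, up to twisting. Put $\xi_n=\nu^{-(n-1)/2}\times\nu^{-(n-3)/2}\times\dots\times\nu^{(n-1)/2}$.

\begin{theorem}[{\cite[Theorems 1.2 and 1.3]{qa23}}]\label{square}
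Suppose that $n\geq2$, that the representation $\Pi$ of $\G_n$ is a product of cuspidal representations, and that $\pi=Q(\Delta)$ is an essentially square integrable representation of $\G_{n-1}$.
\begin{itemize}
\item[(A)] Unless $(\Pi,\pi)$ is the twist of $(\xi_n,\St_{n-1})$ by a character of $F^\times$, the conclusion \eqref{one} holds.
\item[(B)] The space $\Hom_{\G_{n-1}}(\xi_n,\St_{n-1})$ has dimension $n$.
\end{itemize}
\end{theorem}

Part (B) is the case $s=n$ of our last theorem. The intermediate multiplicities of \cite[Theorem 1.6]{qa23} are the case in which $\Sigma_2,\dots,\Sigma_s$ are singletons.

\begin{theorem}\label{count}
For $n\geq 2$, cut the segment $\Sigma=[\nu^{-(n-1)/2},\nu^{(n-1)/2}]$ into disjoint nonempty segments $\Sigma_1,\dots,\Sigma_s$, numbered in increasing order. Then
\[
\dim\Hom_{\G_{n-1}}(Q(\Sigma_1)\times\dots\times Q(\Sigma_s),\St_{n-1})=s.
\]
\end{theorem}

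\begin{remark}
This proof is also free of induction, and it does not use Theorem \ref{main}. Only $s$ pieces of the Bernstein--Zelevinsky filtration can map to $\St_{n-1}$, and $s$ closed orbits on the flag variety each supply a map. Closed orbits are used for lower bounds in \cite[Sections 6, 9 and 10]{qa23} as well, following \cite{vs13}. We do not revisit the results of \cite{qa23} on non-generic irreducible representations.
\end{remark}

\subsection*{Organization of the Paper}
Section \ref{prelim} collects standard facts. The two lemmas on which the argument rests are proved in Sections \ref{filtration} and \ref{pairs}. Theorems \ref{main} and \ref{blocks} follow in Section \ref{proofmain}, and Theorems \ref{square} and \ref{count} in Section \ref{proofsquare}.

\section{Preliminaries}\label{prelim}

\subsection{Basic Notations}
We write $\Alg(G)$ for the category of smooth complex representations of $G$, $\pi^\vee$ for the smooth dual, and $\times$ for normalized parabolic induction. An empty product is the trivial representation $\C$ of the trivial group $\G_0$. A representation is \emph{glued from} $V_1,\dots,V_m$ if it has a finite filtration with these successive quotients, in some order.

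Cuspidal representations are understood to be irreducible. Any two of them satisfy
\begin{equation}\label{commute}
\rho\times\rho'\cong\rho'\times\rho\qquad\text{unless }\rho'\cong\nu^{\pm1}\rho
\end{equation}
(\cite[Theorem 4.2]{bz77}, \cite[1.9]{ze80}). The \emph{cuspidal line} of $\rho$ is $\{\nu^h\rho:h\in\mathbb Z\}$. Its members are pairwise non-isomorphic.

For a segment $\Delta=[\rho,\nu^c\rho]=\{\rho,\nu\rho,\dots,\nu^c\rho\}$, put $a(\Delta)=\rho$ and $b(\Delta)=\nu^c\rho$. The product $\rho\times\nu\rho\times\dots\times\nu^c\rho$ has a unique irreducible quotient $Q(\Delta)$. We put $Q(\emptyset)=\C$ and $\St_n=Q([\nu^{-(n-1)/2},\nu^{(n-1)/2}])$. The irreducible generic representations are the products $\pi=Q(\Delta_1)\times\dots\times Q(\Delta_r)$ over pairwise unlinked nonempty segments, and $\pi$ determines the segments \cite[Theorem 9.7]{ze80}. The segments of $\pi^\vee$ are $[b(\Delta_u)^\vee,a(\Delta_u)^\vee]$, so
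\begin{equation}\label{LR}
L(\pi^\vee)=\{\rho^\vee:\rho\in R(\pi)\}.
\end{equation}

\subsection{The Gelfand--Kazhdan Automorphism}
The automorphism $\theta(g)={}^tg^{-1}$ of $\G_n$ preserves $\G_{n-1}$. It carries an irreducible representation to its dual \cite{gk75} and reverses the order of a product \cite[1.9]{ze80}. So if $\Pi=\rho_1\times\dots\times\rho_k\in\Alg(\G_n)$ has cuspidal factors and $\pi\in\Alg(\G_{n-1})$ is irreducible, then
\begin{equation}\label{theta}
\Ext^i_{\G_{n-1}}(\Pi,\pi)\cong\Ext^i_{\G_{n-1}}(\theta(\Pi),\pi^\vee),
\qquad \theta(\Pi)\cong\rho_k^\vee\times\dots\times\rho_1^\vee .
\end{equation}

\subsection{Derivatives}
The mirabolic subgroup $M_n\supset\G_{n-1}$ consists of the matrices in $\G_n$ with last row $(0,\dots,0,1)$. With $\psi$ a non-degenerate character of the upper unitriangular group $U_n$, the Gelfand--Graev representations of $\G_n$ and $M_n$ are
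\[
\Gamma_n=\ind_{U_n}^{\G_n}\psi,\qquad \Omega_n=\ind_{U_n}^{M_n}\psi .
\]
Here $\ind$ is compact induction and $\Gamma_0=\C$. We have $\Omega_n|_{\G_{n-1}}\cong\Gamma_{n-1}$.

The Bernstein--Zelevinsky derivatives $Y\mapsto Y^{(l)}$, for $1\leq l\leq n$, are exact functors $\Alg(M_n)\to\Alg(\G_{n-l})$. We put $Y^{(l)}=0$ for $l>n$. The derivatives of $A\in\Alg(\G_n)$ are those of $A|_{M_n}$, together with $A^{(0)}=A$. We quote two classical results; see also \cite[Sections 3.1 and 4.1]{cs21}.

\begin{lemma}[{\cite[3.2--3.5]{bz77}}]\label{bz}
Let $Y\in\Alg(M_n)$.
\begin{itemize}
\item[(A)] $Y|_{\G_{n-1}}$ is glued from $\nu^{1/2}Y^{(l)}\times\Gamma_{l-1}$, $1\leq l\leq n$.
\item[(B)] If $Y^{(n)}\cong\C$, then $Y$ contains $\Omega_n$. The only nonzero derivative of $\Omega_n$ is $\Omega_n^{(n)}\cong\C$.
\end{itemize}
\end{lemma}

\begin{lemma}[{\cite[4.12--4.14]{bz77}}]\label{leibniz}
Let $A\in\Alg(\G_p)$ and $B\in\Alg(\G_q)$, with $p,q\geq1$. There are exact induction functors $Y\mapsto Y\times B$ on $\Alg(M_p)$ and $Y'\mapsto A\times Y'$ on $\Alg(M_q)$, with values in $\Alg(M_{p+q})$. The first depends only on $B$ and the second only on $A$. They have the following properties.
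\begin{itemize}
\item[(A)] There is an exact sequence
\[
0\to (A|_{M_p})\times B\to (A\times B)|_{M_{p+q}}\to A\times (B|_{M_q})\to 0 .
\]
\item[(B)] For $l\geq1$, we have $(A\times Y')^{(l)}\cong A\times (Y')^{(l)}$, and $(Y\times B)^{(l)}$ is glued from $Y^{(j)}\times B^{(l-j)}$, $1\leq j\leq l$.
\end{itemize}
\end{lemma}

Together, (A) and (B) give the product rule: $(A\times B)^{(l)}$ is glued from $A^{(j)}\times B^{(l-j)}$, $0\leq j\leq l$.

The only nonzero derivatives of a cuspidal $\rho\in\Alg(\G_d)$ are $\rho^{(0)}=\rho$ and $\rho^{(d)}\cong\C$ \cite[Theorem 4.4]{bz77}. If $\Delta$ is a segment of characters and $j\leq|\Delta|$, then $Q(\Delta)^{(j)}\cong Q(\Delta')$, where $\Delta'$ is $\Delta$ without its first $j$ elements \cite[Proposition 9.6]{ze80}.

\subsection{Two Computations of Ext}
Both computations are standard, and we include the proofs for completeness.

\begin{lemma}\label{gg}
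If $\pi\in\Alg(\G_m)$ is irreducible and generic, then $\Ext^i_{\G_m}(\Gamma_m,\pi)$ is $\C$ for $i=0$ and zero for $i\geq1$.
\end{lemma}

\begin{proof}
By duality \cite[Section 2]{pr18}, this space is $\Ext^i_{\G_m}(\pi^\vee,\Ind_{U_m}^{\G_m}\psi^{-1})$. The second argument is injective, by Frobenius reciprocity and the exactness of twisted Jacquet functors. The case $i=0$ is the uniqueness of Whittaker models \cite{gk75}.
\end{proof}

Let $\bar r_{d,e}$ be the normalized Jacquet functor for the block lower triangular parabolic subgroup with Levi subgroup $\G_d\times\G_e$. For smooth representations $C$, $X$, $\pi$ of $\G_d$, $\G_e$, $\G_{d+e}$, second adjointness gives
\begin{equation}\label{adjoint}
\Ext^i_{\G_{d+e}}(C\times X,\pi)\cong\Ext^i_{\G_d\times\G_e}(C\boxtimes X,\bar r_{d,e}(\pi))
\end{equation}
(see \cite[Section 2]{pr18}). By \cite[Proposition 9.5]{ze80},
\begin{equation}\label{jacquet}
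\bar r_{d,e}(Q(\Delta))\cong Q(\Delta')\boxtimes Q(\Delta\setminus\Delta')
\end{equation}
if $\Delta$ has an initial part $\Delta'$ with $Q(\Delta')\in\Alg(\G_d)$. Otherwise this Jacquet module is zero.

\begin{lemma}\label{vanish}
Let $\pi\in\Alg(\G_{d+e})$ be irreducible and generic, with $d\geq1$. Let $C\in\Alg(\G_d)$ be irreducible, with cuspidal support disjoint from $L(\pi)$. Then $\Ext^i_{\G_{d+e}}(\nu^{1/2}C\times X,\pi)=0$ for every $X\in\Alg(\G_e)$ and every $i\geq0$.
\end{lemma}

\begin{proof}
The module $\bar r_{d,e}(\pi)$ has finite length. Let $\sigma\boxtimes\sigma'$ be a composition factor. By \eqref{jacquet} and the geometric lemma \cite[2.12]{bz77}, the cuspidal support of $\sigma$ is made up of initial parts of the segments $\Delta_u$ of $\pi$. It therefore contains some $a(\Delta_u)$, whereas that of $\nu^{1/2}C$ does not.

Hence some element of the Bernstein center of $\G_d$ \cite{be84} acts by $0$ on $\nu^{1/2}C$ and by $1$ on $\sigma$. It acts by both $0$ and $1$ on $\Ext^i(\nu^{1/2}C\boxtimes X,\sigma\boxtimes\sigma')$, so this group vanishes. Now apply \eqref{adjoint}.
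\end{proof}

\section{Filtration for a Product of Two Blocks}\label{filtration}

The point of the next lemma is that the right hand side of \eqref{indep} depends on $A$ only through $p$. When $q=0$, we take $B=\C$ and read $\Omega_p\times B$ as $\Omega_p$.

\begin{lemma}\label{replace}
Let $n=p+q\geq2$, with $p\geq1$ and $q\geq0$. Let $\pi\in\Alg(\G_{n-1})$ be irreducible and generic, let $A\in\Alg(\G_p)$ be a product of cuspidal representations none of which lies in $L(\pi)$, and let $B\in\Alg(\G_q)$. Then for all $i\geq0$,
\begin{equation}\label{indep}
\Ext^i_{\G_{n-1}}(A\times B,\pi)\cong\Ext^i_{\G_{n-1}}(\Omega_p\times B,\pi).
\end{equation}
\end{lemma}

\begin{proof}
By the product rule, $A^{(p)}\cong\C$, and for $j<p$ the derivative $A^{(j)}$ is glued from nonempty products of factors of $A$. By Lemma \ref{bz}(B), $A|_{M_p}$ contains $\Omega_p$. The quotient $Y$ has $Y^{(j)}\cong A^{(j)}$ for $1\leq j<p$, and $Y^{(p)}=0$.

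Thus $(A\times B)|_{M_n}$ contains $\Omega_p\times B$, by Lemma \ref{leibniz}(A). Call the quotient $Z$. If $q=0$ then $Z=Y$, and otherwise $Z$ is glued from $Y\times B$ and $A\times(B|_{M_q})$. By Lemma \ref{leibniz}(B), every derivative $Z^{(l)}$ is glued from representations $A^{(j)}\times B^{(l-j)}$ with $0\leq j<p$.

Lemma \ref{bz}(A) now shows that $Z|_{\G_{n-1}}$ is glued from representations $\nu^{1/2}\rho\times X$, where $\rho$ is a factor of $A$ and $X$ is smooth. By Lemma \ref{vanish}, $\Ext^i_{\G_{n-1}}(Z,\pi)=0$ for all $i\geq0$. The long exact sequence gives \eqref{indep}.
\end{proof}

\section{Factorization of a Good Pair}\label{pairs}

In this section $\Pi=\rho_1\times\dots\times\rho_k$ has cuspidal factors, and $\pi=Q(\Delta_1)\times\dots\times Q(\Delta_r)$ is irreducible and generic.

\begin{definition}[{\cite[Section 4]{qa23}}]\label{good}
Call $\Pi$ \emph{bad to} the segment $[\rho,\nu^c\rho]$ if
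\[
\nu^{-1/2}\rho,\ \nu^{1/2}\rho,\ \dots,\ \nu^{c+1/2}\rho
\]
is a subsequence, not necessarily consecutive, of $\rho_1,\dots,\rho_k$. The pair $(\Pi,\pi)$ is \emph{good} if $\Delta_1,\dots,\Delta_r$ lie on distinct cuspidal lines and $\Pi$ is bad to none of them.
\end{definition}

\begin{lemma}\label{factor}
If $(\Pi,\pi)$ is good, then $\Pi\cong A\times B$, where $A$ and $B$ are products of cuspidal representations, no factor of $A$ lies in $L(\pi)$, and no factor of $B$ lies in $R(\pi)$.
\end{lemma}

\begin{proof}
By a \emph{path} we mean a sequence of indices $i_0<\dots<i_m$, with $m\geq0$, such that $\rho_{i_0}\in L(\pi)$ and $\rho_{i_{t+1}}\cong\nu^{\pm1}\rho_{i_t}$ for $0\leq t<m$. Let $J$ be the set of indices at which some path ends. Keeping the factors in their original order, put
\[
A=\prod_{i\notin J}\rho_i,\qquad B=\prod_{j\in J}\rho_j .
\]
If $j\in J$, $i\notin J$ and $j<i$, then $\rho_i\not\cong\nu^{\pm1}\rho_j$, since otherwise a path ending at $j$ would extend to $i$. So \eqref{commute} lets us move the factors of $B$ to the right past those of $A$, and $\Pi\cong A\times B$. The paths with $m=0$ show that no factor of $A$ lies in $L(\pi)$.

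Suppose that a factor of $B$ lies in $R(\pi)$. Then some path leads from $\nu^{-1/2}a(\Delta_u)$ to $\nu^{1/2}b(\Delta_v)$. A path stays on one cuspidal line, so $u=v$. Write $\Delta_u=[\rho,\nu^c\rho]$. Along the path the exponent of $\nu$ moves from $-\frac12$ to $c+\frac12$ in steps of $\pm1$. Its first visits to $-\frac12,\frac12,\dots,c+\frac12$ therefore occur in this order. Thus $\Pi$ is bad to $\Delta_u$, a contradiction.
\end{proof}

\begin{example}
For $\pi=Q([\nu^{1/2},\nu^{5/2}])$ we have $L(\pi)=\{1\}$ and $R(\pi)=\{\nu^3\}$. The lemma rewrites $1\times\nu^2\times\nu\times\nu^3$ as $(\nu^2\times\nu^3)\times(1\times\nu)$.
\end{example}

\section{Proof of Theorem \ref{main} and Theorem \ref{blocks}}\label{proofmain}

By Lemma \ref{factor}, it suffices to prove Theorem \ref{blocks}. Say $A\in\Alg(\G_p)$. Choose a character $\chi$ of $F^\times$ outside the finite set $L(\pi)\cup R(\pi)$, and let $A'=\chi\times\dots\times\chi$, with $p$ factors. No factor of $A'\times B$ lies in $R(\pi)$. By \eqref{LR}, no factor of $\theta(A'\times B)$ lies in $L(\pi^\vee)$. Hence for all $i\geq0$,
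\begin{align*}
\Ext^i_{\G_{n-1}}(A\times B,\pi)
&\cong\Ext^i_{\G_{n-1}}(A'\times B,\pi)\\
&\cong\Ext^i_{\G_{n-1}}(\theta(A'\times B),\pi^\vee)\\
&\cong\Ext^i_{\G_{n-1}}(\Gamma_{n-1},\pi^\vee).
\end{align*}
The first isomorphism is Lemma \ref{replace} for $A$ and for $A'$, and is trivial if $p=0$. The second is \eqref{theta}. The third is Lemma \ref{replace} with $q=0$, applied to $\theta(A'\times B)$ and $\pi^\vee$. By Lemma \ref{gg}, the last group is $\C$ for $i=0$ and zero for $i\geq1$. \qed

\section{Proof of Theorem \ref{square} and Theorem \ref{count}}\label{proofsquare}

\subsection{Proof of Theorem \ref{square}}
Part (B) is contained in Theorem \ref{count}. Part (A) follows from Theorem \ref{main} by comparing sizes, as in \cite{qa23}. Let $\Delta=[\rho,\nu^{m-1}\rho]$ with $\rho\in\Alg(\G_d)$, so that $n=md+1$. If $\Pi$ is bad to $\Delta$, it has $m+1$ factors in $\Alg(\G_d)$, and so $(m+1)d\leq md+1$. Then $d=1$, and these are all the factors of $\Pi$. Thus $\Pi=\nu^{-1/2}\rho\times\dots\times\nu^{m-1/2}\rho$, and $(\Pi,Q(\Delta))$ is a twist of $(\xi_n,\St_{n-1})$. \qed

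\subsection{Proof of Theorem \ref{count}: the Upper Bound}
Put $\Pi=Q(\Sigma_1)\times\dots\times Q(\Sigma_s)$. By Lemma \ref{bz}(A) and the product rule, $\Pi|_{\G_{n-1}}$ is glued from the pieces
\[
\nu^{1/2}C\times\Gamma_{l-1},\qquad C=Q(\Sigma_1')\times\dots\times Q(\Sigma_s').
\]
There is one piece for each choice of final parts $\Sigma_t'\subset\Sigma_t$, possibly empty, which omit $l\geq1$ elements in all. Let $D$ consist of the first $n-l$ elements of $\Sigma$. By \eqref{jacquet}, $\bar r_{n-l,l-1}(\St_{n-1})\cong\nu^{1/2}Q(D)\boxtimes Q(D')$ for a segment $D'$. Since $C$ has finite length, \eqref{adjoint} gives
\[
\Hom(\nu^{1/2}C\times\Gamma_{l-1},\St_{n-1})\cong\Hom(C,Q(D))\otimes\Hom(\Gamma_{l-1},Q(D')).
\]
The second factor is a line, by Lemma \ref{gg}. The first has dimension at most one, because $C^{(n-l)}\cong\C$ and so $C$ has only one generic composition factor.

By comparison of cuspidal supports, the first factor vanishes unless $\Sigma_1'\cup\dots\cup\Sigma_s'=D$. In that case $D$ is empty or ends at some $b(\Sigma_t)$. So $D=\Sigma_1\cup\dots\cup\Sigma_t$ with $0\leq t<s$, and $t$ determines the piece. Therefore $\dim\Hom_{\G_{n-1}}(\Pi,\St_{n-1})\leq s$.

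\subsection{Proof of Theorem \ref{count}: the Lower Bound}
Put $n_t=|\Sigma_t|$. Let $P\subset\G_n$ be the standard parabolic subgroup of type $(n_1,\dots,n_s)$, and let $V_1\subset\dots\subset V_s=F^n$ be the flag it stabilizes. Let $w_t$ be the permutation matrix which sends $e_n$ to $e_{n_1+\dots+n_t}$ and keeps the other standard basis vectors in order.

The stabilizer in $\G_{n-1}$ of the point $Pw_t\in P\backslash\G_n$ is the standard parabolic subgroup $P_t$ of type $(n_1,\dots,n_t-1,\dots,n_s)$. Hence the orbit of this point is compact. The $s$ orbits so obtained are disjoint: if $Pg$ lies on the $t$-th, then $e_n\in g^{-1}V_u$ exactly when $u\geq t$.

Restriction of sections to a closed subset is surjective \cite[Section 1]{bz76}. So the maps $f\mapsto f(w_t\,\cdot)$ define a surjection $\Pi|_{\G_{n-1}}\to\bigoplus_{t=1}^s\Pi_t$, where
\[
\Pi_t=\prod_{u<t}\nu^{1/2}Q(\Sigma_u)\ \times\ Q(\Sigma_t)|_{\G_{n_t-1}}\ \times\ \prod_{u>t}\nu^{-1/2}Q(\Sigma_u).
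\]
The twists come from the modulus characters. For $x\in P_t$ with diagonal blocks $x_1,\dots,x_s$, we have
\[
\delta_P(w_txw_t^{-1})=\delta_{P_t}(x)\prod_{u<t}\nu(x_u)\prod_{u>t}\nu(x_u)^{-1}.
\]
It remains to show that each $\Pi_t$ maps onto $\St_{n-1}$.

Put $\Sigma_t^\circ=[\nu^{1/2}a(\Sigma_t),\nu^{-1/2}b(\Sigma_t)]$, which is empty if $n_t=1$. We claim that $Q(\Sigma_t)|_{\G_{n_t-1}}$ maps onto $Q(\Sigma_t^\circ)$. This is trivial if $n_t=1$. Otherwise $L(Q(\Sigma_t^\circ))=\{a(\Sigma_t)\}$, and $a(\Sigma_t)$ is not in the cuspidal support of the irreducible representation $Q(\Sigma_t)^{(l)}$ for $1\leq l<n_t$. Lemmas \ref{bz}(A), \ref{vanish} and \ref{gg} then give
\[
\Hom_{\G_{n_t-1}}(Q(\Sigma_t),Q(\Sigma_t^\circ))\cong\Hom_{\G_{n_t-1}}(\Gamma_{n_t-1},Q(\Sigma_t^\circ))\cong\C,
\]
which proves the claim.

Thus $\Pi_t$ maps onto the product of the representations $Q(\Delta)$, where $\Delta$ runs through
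\[
\nu^{1/2}\Sigma_1,\ \dots,\ \nu^{1/2}\Sigma_{t-1},\ \Sigma_t^\circ,\ \nu^{-1/2}\Sigma_{t+1},\ \dots,\ \nu^{-1/2}\Sigma_s .
\]
These segments partition $[\nu^{-(n-2)/2},\nu^{(n-2)/2}]$ in increasing order. So this product is a nonzero quotient of $\xi_{n-1}$, and it maps onto the unique irreducible quotient $\St_{n-1}$ of $\xi_{n-1}$. Therefore $\Pi|_{\G_{n-1}}$ maps onto $\St_{n-1}^{\oplus s}$, and $\dim\Hom_{\G_{n-1}}(\Pi,\St_{n-1})\geq s$. \qed

\end{document}
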